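\documentclass[a4paper,notitlepage]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\Delta}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wf}{\mathbf{f}}
\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nolabel}[thm]{ }
\numberwithin{equation}{section}
\setenumerate[1]{label={\alph*)}}

\title{Rational Curves on Associated Varieties}
\author{Claude}
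\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a simple, self-dual, conical vertex algebra which is finitely strongly generated. We prove that any two points of its projectivized associated variety are joined by a chain of rational curves of total degree at most $2$. The bound is sharp, and nothing is assumed about the symplectic leaves. In particular the associated variety stays connected when its vertex is removed. As a corollary we obtain the equidimensionality conjecture of Arakawa and Moreau for such $V$ when the associated variety has dimension at most $2$, and in any dimension when it is Cohen--Macaulay or normal away from the vertex. The proof rests on a finiteness theorem for correlation functions between two Whittaker vectors, obtained by filtering products of modes by the area under a lattice path.
\end{abstract}

\section{Introduction}

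\begin{nolabel}\label{no:assoc}
Let $\g$ be a finite dimensional complex Lie algebra and $I \subset U(\g)$ a primitive ideal. The zero locus of $\gr I$ is a cone in $\g^*$, and primitivity constrains its geometry. The cone is equidimensional by a theorem of Gabber \cite{gabber}. When $\g$ is semisimple it is irreducible \cite{joseph}, and Ginzburg \cite{ginzburg} traced this to the finiteness of the number of symplectic leaves. These arguments depend on the Noetherian property of $\gr U(\g)$.
\end{nolabel}

\begin{nolabel}
Let now $V = \bigoplus_{\D \in \frac12\Z_{\geq 0}} V_\D$ be a conformal vertex algebra. We assume that it is \emph{conical}, meaning that $V_0 = \C\vac$, and finitely strongly generated. The counterpart of the cone in \ref{no:assoc} is the \emph{associated variety} $X_V$, the reduced spectrum of Zhu's Poisson algebra $R_V = V/V_{(-2)}V$ \cite{zhu,arakawa12}. Arakawa and Moreau conjectured that $X_V$ is equidimensional whenever $V$ is simple \cite[Conjecture 1(1)]{am17}. The second part of their conjecture, which is not our subject, asks for irreducibility when $V$ is moreover \emph{quasi-lisse} \cite{ak}, that is, when $X_V$ has finitely many symplectic leaves. The methods of \ref{no:assoc} do not transfer, since the associated graded of $V$ is an algebra of functions on arcs and is rarely Noetherian.

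The evidence comes mostly from families in which $X_V$ can be computed, namely affine vertex algebras and their Drinfeld--Sokolov reductions \cite{arakawa15,am17,am18}; see \cite{syz,ads} for recent work on the affine case. There are also comparison theorems. Villarreal \cite{villarreal} showed that the simple ordinary modules of a simple self-dual quasi-lisse $V$ have associated varieties of dimension $\dim X_V$, and Riesen \cite{riesen} showed that $X_{V^G} \cong X_V/G$ for $V$ simple and $G$ finite. For a general simple vertex algebra, to our knowledge, it has not been excluded that $X_V$ is the union of a plane and a line meeting at the vertex, or the cone over a curve of high genus.
\end{nolabel}

\begin{nolabel}
Our main result rules out both possibilities for self-dual $V$. Put $\PP X_V = (X_V \setminus \{0\})/\C^*$. Degrees of curves in this projective variety are normalized so that the elements of $R_V$ of weight $\D$ are sections of $\mathcal{O}(\D)$.

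\begin{thm*}[\ref{thm:main}]
Let $V$ be a simple, self-dual, finitely strongly generated conical vertex algebra. Any two points of $\PP X_V$ are joined by a chain of rational curves of total degree at most $2$.
\end{thm*}

The bound is attained by the $\beta\gamma$ system, see \ref{no:sharp}. For integer weights, a simple conical $V$ is self-dual exactly when $L_1V_1 = 0$ \cite{li94}.

\begin{cor*}[\ref{cor:equidim}]
For $V$ as above, $X_V \setminus \{0\}$ is connected. Moreover:
\begin{enumerate}
\item if $\dim X_V \leq 2$, or if $X_V \setminus \{0\}$ is Cohen--Macaulay, then $X_V$ is equidimensional;
\item if $\dim X_V \leq 1$, or if $X_V \setminus \{0\}$ is normal, then $X_V$ is irreducible.
\end{enumerate}
\end{cor*}

The theorem also gives constraints which the conjecture does not predict. Every positive dimensional component of $\PP X_V$ is uniruled, and a two dimensional component of $X_V$ carries at most $2\D+1$ linearly independent functions of weight $\D$ (Corollary \ref{cor:uniruled}).

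We do not prove the equidimensionality conjecture in full. We assume self-duality, and for $\dim X_V \geq 3$ we do not exclude components of different dimensions meeting away from the vertex.
\end{nolabel}

\begin{nolabel}\label{no:strategy}
The strategy has a parallel in the work of van Ekeren and Heluani on the first chiral homology of elliptic curves \cite[Section 10]{eh}, which extends that of Zhu \cite{zhu} in degree $0$. They regard chiral homology as a module over the ring of modular forms. A filtration reduces its finite generation to statements about $R_V$ and its arc space, and finite generation allows them to spread vanishing from one degenerate fibre to the whole family. Linear functionals on the module are supplied by formal power series, the trace functions.

Our argument takes place on the sphere. Given $p, p' \in X_V$ we place at $0$ and $\infty$ Whittaker vectors with eigenvalues $p$ and $p'$. Their correlation functions are formal Laurent series in a sewing parameter $t$, and they span a nonzero module $H$ over $\C[\hbar]$, where $\hbar = t^{-2}$. The fibre $H/\hbar H$ is a quotient of the ring of functions on a scheme of conics from $p$ to $p'$. So if $H$ is finitely generated then such a conic exists.

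The view of $R_V^*$ as a space of correlation functions with a pole at infinity is due to Gaberdiel and Neitzke \cite{gn}. Pairings of Whittaker vectors are the irregular conformal blocks of Gaiotto \cite{gaiotto}, and formal sewing goes back to \cite{tuy}.
\end{nolabel}

\begin{nolabel}
The difficulty is that $H$ need not be finitely generated. Our main technical result is that this failure also has a geometric cause.

\begin{thm*}[\ref{thm:fg}]
If $H$ is not finitely generated, then $p$ and $p'$ are joined by a broken conic none of whose nodes is the vertex of $X_V$.
\end{thm*}

The standard filtration of \cite{li05}, used in \cite{eh}, assigns a degree to each mode. A degree of this kind is adapted to one way of breaking a conic, and we must allow all of them at once. We therefore draw a product of modes as a lattice path and filter $H$ by the area under the path, which is a quadratic function of the modes. The long products that cannot be simplified have a limiting polygonal shape. The edges of the polygon become the components of the broken conic, and its corners become the nodes. The model for this picture is the breaking of rational curves in algebraic geometry \cite{kollar}, read off from a Newton polygon.
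\end{nolabel}

\begin{nolabel}
The article is organized as follows. Section \ref{sec:prelim} fixes conventions. In section \ref{sec:chains} we define broken conics and present their coordinate rings. In section \ref{sec:whittaker} we construct the module $H$ and bound its fibre at $\hbar = 0$. In section \ref{sec:area} we introduce the area filtration, and in section \ref{sec:fg} we use it to prove finite generation. The main theorem and its corollaries are deduced in section \ref{sec:connected}. Section \ref{sec:examples} contains examples, and section \ref{sec:conclusion} lists what remains open.
\end{nolabel}

\section{Preliminaries on Vertex Algebras}\label{sec:prelim}
In this section we state our hypotheses and recall the associated variety. The ground field is $\C$, and vertex algebras are purely even.

\begin{nolabel}\label{no:conical}
Throughout, $V = \bigoplus_{\D \in \frac12\Z_{\geq 0}} V_\D$ is a conformal vertex algebra graded by $L_0$, with $V_0 = \C\vac$ and translation operator $T = L_{-1}$. We write $\D_a$ for the weight of a homogeneous vector $a$. We assume that $V$ is strongly generated by a finite set of homogeneous vectors of positive weight, which we fix and call the \emph{generators}. Thus $V$ is spanned by $\vac$, the generators, the vectors $Ta$, and the vectors $a_{(-1)}b$ with $\D_a, \D_b > 0$. We will use the identities
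\begin{equation}\label{eq:modes}
\begin{gathered}
[a_{(m)}, b_{(n)}] = \sum_{k \geq 0} \binom{m}{k} (a_{(k)}b)_{(m+n-k)}, \qquad (Ta)_{(n)} = -n\, a_{(n-1)}, \\
(a_{(-1)}b)_{(n)} = \sum_{m < 0} a_{(m)} b_{(n-1-m)} + \sum_{m \geq 0} b_{(n-1-m)} a_{(m)}.
\end{gathered}
\end{equation}
\end{nolabel}

\begin{nolabel}
The subspace $V_{(-2)}V$ is spanned by the vectors $(Ta)_{(-1)}b$, and contains $a_{(n)}b$ for all $n \leq -2$. The quotient $R_V$ is a finitely generated graded commutative algebra with product induced by $a_{(-1)}b$. A point $p \in X_V$ is a homomorphism $R_V \rightarrow \C$, and we write $a(p)$ for its value on the class of $a \in V$. The \emph{vertex} $0 \in X_V$ is the point where all vectors of positive weight vanish.

Let $\C^*$ act on $(R_V)_\D$ with weight $2\D$. Then $\PP X_V$ is the reduced scheme of $\Proj R_V$. For $\D$ sufficiently divisible, $(R_V)_\D$ embeds $\PP X_V$ in a projective space. The \emph{degree} of a morphism $\PP^1 \rightarrow \PP X_V$ is its degree in this embedding, divided by $\D$.
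\end{nolabel}

\begin{nolabel}\label{no:selfdual}
We call $V$ \emph{self-dual} if it carries a nondegenerate bilinear form which is invariant in the sense of \cite{fhl}:
\[
\bigl( Y(a,z)b, c \bigr) = \bigl( b, Y(e^{zL_1} e^{\pi i L_0} z^{-2L_0} a, z^{-1}) c \bigr).
\]
In terms of modes this reads
\begin{equation}\label{eq:adjoint}
(a_{(n)}b, c) = e^{\pi i \D_a} \sum_{j \geq 0} \frac{1}{j!} \bigl( b, (L_1^j a)_{(2\D_a - n - 2 - j)} c \bigr).
\end{equation}
Distinct weight spaces are orthogonal, so the form is nondegenerate on each of the finite dimensional spaces $V_\D$. A self-dual conical vertex algebra is simple, since a proper ideal is orthogonal to $\vac$ and hence to $V$. We assume that $V$ is self-dual until the end of section \ref{sec:connected}.
\end{nolabel}

\section{Chains}\label{sec:chains}
In this section we define the broken conics that our argument produces. We relate them to rational curves in Lemma \ref{lem:curves}, and we give generators and relations for their coordinate ring in \ref{no:ring}.

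\begin{defn}\label{defn:chain}
Let $k \geq 0$ and let $\xi = (\xi_0, \dots, \xi_{k+1})$ be rational numbers with $0 = \xi_0 < \dots < \xi_{k+1} = 2$. For $0 \leq e \leq k$ consider an algebra homomorphism $s_e : R_V \rightarrow \C[z]$ which on homogeneous elements has the form
\[
s_e(a) = \sum_{\xi_e \D_a \leq j \leq \xi_{e+1}\D_a} a_{e,j}\, z^j .
\]
Put $a_{e,j} = 0$ for $j \notin \Z$. The extreme coefficients $a \mapsto a_{e,\xi_e\D_a}$ and $a \mapsto a_{e,\xi_{e+1}\D_a}$ are multiplicative, and so define points $s_e^-$ and $s_e^+$ of $X_V$. We call $(s_0, \dots, s_k)$ a \emph{chain of type $\xi$ from $p$ to $p'$} if
\[
s_0^- = p, \qquad s_{e-1}^+ = s_e^- \quad (1 \leq e \leq k), \qquad s_k^+ = p'.
\]
The points $s_1^-, \dots, s_k^-$ are its \emph{nodes}. The chain is \emph{nondegenerate} if no node is the vertex. A chain with $k = 0$ is called a \emph{conic}; it has no nodes and so is nondegenerate.
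\end{defn}

\begin{lem}\label{lem:curves}
Let $(s_0, \dots, s_k)$ be a nondegenerate chain from $p \neq 0$ to $p' \neq 0$. Then $s_e$ induces a morphism $\PP^1 \rightarrow \PP X_V$ of degree at most $\xi_{e+1} - \xi_e$, which sends $0$ to $[s_e^-]$ and $\infty$ to $[s_e^+]$.
\end{lem}

\begin{proof}
Take $\D$ sufficiently divisible and let $a$ run over a basis of $(R_V)_\D$. The polynomials $z^{-\xi_e\D} s_e(a)$ have degree at most $d = (\xi_{e+1} - \xi_e)\D$. Their constant terms are the numbers $a(s_e^-)$, and their coefficients of $z^d$ are the numbers $a(s_e^+)$. Neither collection is zero, because $s_e^\pm \neq 0$. After removal of their common factor, these polynomials define the required morphism.
\end{proof}

\begin{nolabel}\label{no:ring}
Fix $p$, $p'$ and $\xi$. For $0 \leq e \leq k$ let $\cT_e$ be the tensor algebra of $\bigoplus_{j \in \Z} V$. We now use $a_{e,j}$ to denote the copy of $a \in V$ in the summand of index $j$. Let $\cT_\xi = \cT_0 \otimes \dots \otimes \cT_k$. Let $I_\xi \subset \cT_\xi$ be the two-sided ideal generated by the following elements, where $a$ and $b$ are homogeneous of positive weight.
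\begin{enumerate}[label=(R\arabic*)]
\item $[a_{e,i}, b_{e,j}]$, \ $(Ta)_{e,j}$ \ and \ $\vac_{e,j} - \delta_{j,0}$.
\item $a_{e,j}$, whenever $j/\D_a \notin [\xi_e, \xi_{e+1}]$.
\item $a_{e,j} - a_{e+1,j}$, whenever $e < k$ and $j/\D_a = \xi_{e+1}$.
\item $a_{0,0} - a(p)$ \ and \ $a_{k,2\D_a} - a(p')$.
\item $(a_{(-1)}b)_{e,l} - \sum a_{e,i}\, b_{e,j}$, the sum being over the finitely many $(i,j)$ with $i + j = l$ and $i/\D_a,\, j/\D_b \in [\xi_e, \xi_{e+1}]$.
\end{enumerate}
The quotient $S_\xi = \cT_\xi / I_\xi$ is commutative, and it is finitely generated by \ref{no:conical}. Comparing with Definition \ref{defn:chain}, we see that the homomorphisms $S_\xi \rightarrow \C$ are exactly the chains of type $\xi$ from $p$ to $p'$.
\end{nolabel}

\section{Whittaker Correlation Functions}\label{sec:whittaker}
In this section we attach to $p, p' \in X_V$ a nonzero torsion-free $\C[\hbar]$-module $H$. This is the only place where self-duality is used. In Proposition \ref{prop:fibre} we show that $H/\hbar H$ vanishes if there is no conic from $p$ to $p'$.

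\begin{nolabel}
For $n \in \frac12\Z_{\geq 0}$ define $w_n \in V_n$ by the condition $(w_n, c) = e^{-\pi i n} c(p)$ for all $c \in V_n$, and put $w_n = 0$ for $n < 0$. We normalize the form by $(\vac,\vac) = 1$, so that $w_0 = \vac$. Evaluation at $p$ is multiplicative and kills the image of every mode of index at most $-2$. Hence \eqref{eq:adjoint} gives
\begin{equation}\label{eq:wn}
a_{(m)} w_n = 0 \quad (m \geq 2\D_a), \qquad a_{(2\D_a - 1)} w_n = a(p)\, w_{n - \D_a}.
\end{equation}
Let $w = \sum_n t^{2n} w_n \in V[[t]]$. Let $\varphi : V((t)) \rightarrow \C((t))$ be the continuous $\C((t))$-linear map with $\varphi(c) = t^{2\D_c} c(p')$ for homogeneous $c \in V$. Put $\hbar = t^{-2}$, and for homogeneous $a \in V$ and $j \in \Z$ introduce the rescaled mode
\[
a[j] = t^{-2\D_a} a_{(2\D_a - 1 - j)}.
\]
By \eqref{eq:wn} and the definition of $\varphi$ we have
\begin{equation}\label{eq:ends}
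\begin{aligned}
a[j]\, w &= 0 \quad (j < 0), & a[0]\, w &= a(p)\, w, \\
\varphi \circ a[j] &= 0 \quad (j > 2\D_a), \qquad & \varphi \circ a[2\D_a] &= a(p')\, \varphi.
\end{aligned}
\end{equation}
The first line of \eqref{eq:modes} becomes
\begin{gather}
\bigl[ a[i], b[j] \bigr] = \sum_{c \geq 1} \binom{2\D_a - 1 - i}{c-1} \hbar^c\, (a_{(c-1)}b)[i+j-c], \label{eq:comm} \\
(Ta)[j] = (j - 1 - 2\D_a)\, \hbar\, a[j-1], \label{eq:T}
\end{gather}
and we also have $\vac[j] = \delta_{j,0}$.
\end{nolabel}

\begin{nolabel}
We call the symbol $a[j]$ a \emph{letter}. Its \emph{vector} is $(u,v) = (j, 2\D_a - j) \in \Z^2$, and if $\D_a > 0$ its \emph{slope} is $j/\D_a$. The term of index $c$ in \eqref{eq:comm} has vector equal to the sum of the vectors of $a[i]$ and $b[j]$, minus $(c,c)$. Likewise \eqref{eq:T} subtracts $(1,1)$ from the vector.

A \emph{word} is a finite product $\wa = \alpha_n \cdots \alpha_1$ of letters, and its \emph{value} is $\langle \wa \rangle = \varphi(\alpha_n \cdots \alpha_1 w)$. We define
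\[
H = \sum_{\wa} \C[\hbar]\, \langle \wa \rangle \subset \C((t)).
\]
This module is torsion-free. It is nonzero, since the empty word has value $\varphi(w) \in 1 + t\C[[t]]$.
\end{nolabel}

\begin{lem}\label{lem:improper}
Let $\alpha_1, \dots, \alpha_n$ be letters with vectors $(u_i, v_i)$. If $\sum u_i < 0$ then $\alpha_n \cdots \alpha_1 w = 0$. If $\sum v_i < 0$ then $\varphi \circ \alpha_n \cdots \alpha_1 = 0$.
\end{lem}

\begin{proof}
In the first case some $u_i$ is negative. Commute $\alpha_i$ to the right, where it kills $w$. By \eqref{eq:comm} the remaining terms are shorter words with smaller $\sum u_i$, so they kill $w$ by induction on $n$. The second case is symmetric.
\end{proof}

\begin{nolabel}
For letters $\alpha, \beta$ of positive weight let $\alpha \star \beta$ be $\alpha\beta$ if the slope of $\alpha$ is at least that of $\beta$, and $\beta\alpha$ otherwise. For fixed $i + j$, the product $a[i] \star b[j]$ is ordered as in the second line of \eqref{eq:modes} for all but finitely many $i$. Hence for $\D_a, \D_b > 0$ we have
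\begin{equation}\label{eq:nop}
(a_{(-1)}b)[l] = \sum_{i+j = l} a[i] \star b[j] + \sum_{c \geq 1} \kappa_c\, \hbar^c\, (a_{(c-1)}b)[l-c],
\end{equation}
with constants $\kappa_c \in \C$ depending on $\D_a$, $\D_b$ and $l$. By Lemma \ref{lem:improper}, only finitely many terms act nontrivially on any given vector $\alpha_n \cdots \alpha_1 w$. We may therefore apply \eqref{eq:nop} to any letter of a word.
\end{nolabel}

\begin{prop}\label{prop:fibre}
If there is no conic from $p$ to $p'$ then $H = \hbar H$.
\end{prop}

\begin{proof}
Let $\xi = (0,2)$. Sending $a_{0,j}$ to $a[j]$ and taking values gives a surjective linear map $\cT_\xi \rightarrow H/\hbar H$. We claim that it kills $I_\xi$. It kills the two-sided multiples of (R1), by \eqref{eq:comm} and \eqref{eq:T}. So modulo $\hbar H$ we may move any letter to either end of a word, and \eqref{eq:ends} disposes of the multiples of (R2) and (R4). There are no elements (R3). The multiples of (R5) are killed because of \eqref{eq:nop} and the cases already treated.

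Thus $H/\hbar H$ is a quotient of the vector space $S_\xi$. If there is no conic then $S_\xi = 0$ by the Nullstellensatz.
\end{proof}

\section{The Area Filtration}\label{sec:area}
In this section we define the area of a word and record how the identities of section \ref{sec:whittaker} change it. We deduce a spanning set for $H$ in Proposition \ref{prop:span}.

\begin{nolabel}
Let $\wa = \alpha_n \cdots \alpha_1$ be a word whose letters have vectors $(u_i, v_i)$. Its \emph{path} is the polygonal line through the points
\[
P_m = (u_1 + \dots + u_m,\ v_{m+1} + \dots + v_n), \qquad 0 \leq m \leq n.
\]
The \emph{height} of a point is the sum of its two coordinates. We call $\wa$ \emph{proper} if its path lies in the quadrant $\mathbb{R}_{\geq 0}^2$. By Lemma \ref{lem:improper} a word which is not proper has value $0$. The \emph{area} of $\wa$ is
\begin{equation}\label{eq:area}
A(\wa) = \sum_{i < j} u_i v_j + \frac12 \sum_i u_i v_i \in \frac12\Z.
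\end{equation}
We write $H_{\leq A}$ (resp. $H_{<A}$) for the $\C[\hbar]$-span of the values of the words of area at most $A$ (resp. less than $A$).
\end{nolabel}

\begin{lem}\label{lem:positive}
A proper word has non-negative area. Hence $H_{<0} = 0$.
\end{lem}

\begin{proof}
Let $x, y$ be the coordinates of the plane. Then $A(\wa) = \int y\, dx$ along the path, which starts on the axis $x = 0$ and ends on the axis $y = 0$. Put $m = \min(x,y)$. The form $y\,dx - m\, d(x-y)$ is the differential of the continuous function equal to $xy - x^2/2$ for $x \leq y$ and to $y^2/2$ for $x \geq y$. This function vanishes at both ends of the path, so $A(\wa) = \int m\, d(x-y)$. Now $m \geq 0$, and $x - y$ is non-decreasing along the path because $u_i + v_i \geq 0$.
\end{proof}

\begin{nolabel}\label{no:moves}
The path and the area depend only on the sequence of vectors. The following two rules are read off from \eqref{eq:area}.

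\emph{Merging.} Let $\beta\alpha$ be two adjacent letters of $\wa$, of positive weights $\D_\beta, \D_\alpha$ and slopes $\xi_\beta, \xi_\alpha$. Replace their vectors by a single vector, their sum. This deletes a point from the path, and changes the area by
\begin{equation}\label{eq:merge}
-\D_\alpha \D_\beta (\xi_\alpha - \xi_\beta).
\end{equation}
Replacing $\beta\alpha$ by $\alpha\beta$ changes the area by twice this amount.

\emph{Shrinking.} Replace the $m^{\text{th}}$ vector $(u,v)$ by $(u-c, v-c)$, where $1 \leq c \leq (u+v)/2$. This changes the area by
\begin{equation}\label{eq:shrink}
-c\,(h - c/2),
\end{equation}
where $h$ is the average of the heights of $P_{m-1}$ and $P_m$. For a proper word $h \geq (u+v)/2 \geq c$, so the area strictly decreases.

Each nonzero term of \eqref{eq:comm} arises by merging and then shrinking. The right hand side of \eqref{eq:T}, and each nonzero term of the second sum in \eqref{eq:nop}, arises by shrinking. In all cases the bound on $c$ holds because $V$ has no negative weights.
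\end{nolabel}

\begin{nolabel}
Let $\mathcal{L}$ be the finite set of letters $a[j]$ with $a$ a generator and $0 < j < 2\D_a$. Choose a total order on $\mathcal{L}$ along which the slope is non-decreasing. A word $\alpha_n \cdots \alpha_1$ is \emph{standard} if its letters lie in $\mathcal{L}$ and $\alpha_1 \leq \dots \leq \alpha_n$. It is determined by the multiplicities of its letters. A standard word $\wa$ is \emph{essential} if $\langle \wa \rangle \notin H_{<A(\wa)}$.
\end{nolabel}

\begin{prop}\label{prop:span}
The values of the essential words span $H$ over $\C[\hbar]$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:positive} and induction on $A$, it suffices to express the value of a proper word of area $A$, modulo $H_{<A}$, in terms of standard words of area $A$. Words which are not proper are discarded as they appear.

We first reduce to letters that are modes of generators, using the spanning set of \ref{no:conical}. A letter $\vac[j]$ is either zero or can be deleted without changing the area. If a letter $(Ta)[j]$ occurs, the value lies in $H_{<A}$ by \eqref{eq:T} and \eqref{eq:shrink}. To a letter $(a_{(-1)}b)[l]$ we apply \eqref{eq:nop}. By \ref{no:moves} all the resulting words have area less than $A$, except for at most one of area $A$, in which $a[i]$ and $b[j]$ have equal slopes. Since $a$ and $b$ have smaller weight than $a_{(-1)}b$, this process terminates.

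Let $\beta\alpha$ be adjacent letters of the word so obtained. If $\xi_\alpha > \xi_\beta$, then \eqref{eq:comm} and \ref{no:moves} show that the value lies in $H_{<A}$. If $\xi_\alpha = \xi_\beta$, they show that the two letters can be exchanged modulo $H_{<A}$. So we may assume that the slopes are non-decreasing from right to left. Properness gives $u_1 \geq 0$ and $v_n \geq 0$, hence all slopes lie in $[0,2]$. The letters of slope $0$ and $2$ are at the two ends. They act as scalars by \eqref{eq:ends}, and deleting them does not change \eqref{eq:area}. Reordering letters of equal slope, we arrive at a standard word.
\end{proof}

\section{Finite Generation}\label{sec:fg}
This section contains the main argument. From an infinite sequence of essential words we extract a type $\xi$, and we show in Lemma \ref{lem:negligible} that the relations of $S_\xi$ hold asymptotically along the sequence. Theorem \ref{thm:fg} then follows from the Nullstellensatz.

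\begin{nolabel}\label{no:blocks}
Fix a type $\xi$ with $k \geq 1$. Suppose given, for each $\nu \geq 1$ and $1 \leq e \leq k$, a word $B_e^\nu$ in letters of $\mathcal{L}$ of slope $\xi_e$, whose length tends to infinity with $\nu$. We call these words \emph{blocks}. No comparison between the lengths of different blocks is assumed.

A \emph{frame} is a tuple $\wf = (f_0, \dots, f_k)$ of arbitrary words, independent of $\nu$. We put
\[
\wf^\nu = f_k B_k^\nu f_{k-1} \cdots f_1 B_1^\nu f_0.
\]
We identify $\wf$ with a monomial of $\cT_\xi$, by reading a letter $a[j]$ of $f_e$ as $a_{e,j}$. Then $\wf \mapsto \langle \wf^\nu \rangle$ extends to a linear map $\cT_\xi \rightarrow H$, written $\tau \mapsto \langle \tau^\nu \rangle$.
\end{nolabel}

\begin{nolabel}
For a word $B$ let $(u(B), v(B))$ be the sum of the vectors of its letters. Define linear functions
\[
\ell_e^\nu(u,v) = u \sum_{i > e} v(B_i^\nu) + v \sum_{i \leq e} u(B_i^\nu), \qquad 0 \leq e \leq k,
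\]
and put $d^\nu(\wf) = \sum_e \ell_e^\nu(u(f_e), v(f_e))$ and $A^\nu = A(B_k^\nu \cdots B_1^\nu)$. Expanding \eqref{eq:area} gives
\begin{equation}\label{eq:linearize}
A(\wf^\nu) = A^\nu + d^\nu(\wf) + A(f_k \cdots f_0),
\end{equation}
and the last term does not depend on $\nu$. We call the sequence $d(\wf) = (d^\nu(\wf))_{\nu \geq 1}$ the \emph{degree} of $\wf$. It is additive under multiplication, so it grades $\cT_\xi$ by the group of integer sequences.

The elements (R1)--(R5) are homogeneous for this grading. For (R3) the reason is that
\[
\ell_{e+1}^\nu(u,v) - \ell_e^\nu(u,v) = v\, u(B_{e+1}^\nu) - u\, v(B_{e+1}^\nu)
\]
vanishes on the vector of any letter of slope $\xi_{e+1}$. For (R4) the reason is that $\ell_0^\nu(0,v) = \ell_k^\nu(u,0) = 0$. The other cases are immediate.
\end{nolabel}

\begin{defn}
An element $\tau \in \cT_\xi$ of degree $d$ is \emph{negligible} if for every constant $C$ we have
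\[
\langle \tau^\nu \rangle \in H_{\leq A^\nu + d^\nu - C} \qquad \text{for all sufficiently large $\nu$.}
\]
The negligible elements of a given degree form a vector space.
\end{defn}

\begin{lem}\label{lem:negligible}
Every homogeneous element of $I_\xi$ is negligible.
\end{lem}

\begin{proof}
It suffices to treat $\wf' \rho\, \wf''$, where $\wf'$ and $\wf''$ are frames and $\rho$ is one of (R1)--(R5).

We begin with an observation. Both coordinates of the vector of a letter of $\mathcal{L}$ are at least $1$. So every point on the path of $B_k^\nu \cdots B_1^\nu$ has height at least the length of this word. Inserting a fixed finite collection of letters, at arbitrary places, changes the heights by a bounded amount. Merging two adjacent letters of the resulting word changes its area by a bounded amount. By \eqref{eq:shrink} we obtain:
\begin{itemize}
\item[$(*)$] In such a word, shrinking a letter, or merging two adjacent letters and then shrinking, lowers the area by an amount which tends to infinity with $\nu$, uniformly in the places chosen.
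\end{itemize}

\emph{Case (R1).} For commutators and for $(Ta)_{e,j}$ the claim follows from \eqref{eq:comm}, \eqref{eq:T}, \eqref{eq:linearize} and $(*)$. The multiples of $\vac_{e,j} - \delta_{j,0}$ have value $0$. Consequently, modulo negligible elements, we may permute the letters within each word $f_e$ of a frame.

\emph{Case (R4).} Move the letter to the right end of $f_0$, or to the left end of $f_k$, and apply \eqref{eq:ends}.

\emph{Cases (R2) and (R3).} Let $\wf$ be a frame and $\alpha$ a letter of $f_e$ of slope $\xi_\alpha \geq \xi_{e+1}$. We may assume that $\alpha$ is at the left end of $f_e$. If $e = k$ and $\xi_\alpha > 2$ then $\langle \wf^\nu \rangle = 0$ by \eqref{eq:ends}. If $e < k$ we commute $\alpha$ through $B_{e+1}^\nu$, one letter at a time. By \eqref{eq:merge}, passing a letter $\beta$ changes the area by
\[
-2\D_\alpha \D_\beta (\xi_\alpha - \xi_{e+1}) \leq 0.
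\]
Hence by $(*)$, for any given $C$ and for $\nu$ large, all the commutator terms lie in $H_{\leq A(\wf^\nu) - C}$. One word remains, in which $\alpha$ stands immediately to the left of $B_{e+1}^\nu$.

If $\xi_\alpha > \xi_{e+1}$, the area of that word falls short of $A(\wf^\nu)$ by at least a positive constant times the length of $B_{e+1}^\nu$. So $\wf$ is negligible. A letter of slope less than $\xi_e$ is treated symmetrically, by moving it to the right. This settles (R2). If $\xi_\alpha = \xi_{e+1}$, the remaining word comes from the frame in which $\alpha$ has been transferred from $f_e$ to $f_{e+1}$. This settles (R3).

\emph{Case (R5).} Let $\wf = \wf'\, (a_{(-1)}b)_{e,l}\, \wf''$, and apply \eqref{eq:nop} to the distinguished letter. The second sum in \eqref{eq:nop} is covered by $(*)$. The term $a[i] \star b[j]$ of the first sum gives a frame $\wf_i$ of the same degree as $\wf$. By \eqref{eq:merge},
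\[
A(\wf_i^\nu) = A(\wf^\nu) - |i\D_b - j\D_a| \qquad \text{for all $\nu$}.
\]
Fix $C$. Since $i + j = l$, this formula and \eqref{eq:linearize} give a finite set $J \subset \Z$, independent of $\nu$, such that $\langle \wf_i^\nu \rangle \in H_{\leq A^\nu + d^\nu(\wf) - C}$ for all $i \notin J$ and all $\nu$. For each $\nu$ only finitely many of these values are nonzero, so their sum lies in the same submodule. Enlarge $J$ to contain the indices that occur in (R5). For $i \in J$ not occurring in (R5), the frame $\wf_i$ is negligible by case (R2). The remaining $\wf_i$ agree with the terms of $\wf' \bigl( \sum a_{e,i} b_{e,j} \bigr) \wf''$ up to negligible elements, by case (R1). This proves the lemma.
\end{proof}

\begin{thm}\label{thm:fg}
If $H$ is not finitely generated over $\C[\hbar]$, then there is a nondegenerate chain from $p$ to $p'$ with $k \geq 1$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:span} there is an infinite sequence of distinct essential words $\wa^\nu$. Passing to a subsequence, we may assume that the multiplicity in $\wa^\nu$ of each letter of $\mathcal{L}$ either is constant or tends to infinity. Let $\xi_1 < \dots < \xi_k$ be the slopes of the letters of the second kind. Then $k \geq 1$, and together with $\xi_0 = 0$ and $\xi_{k+1} = 2$ these numbers form a type $\xi$. For $1 \leq e \leq k$ choose a letter $\beta_e = b^e[j_e]$ of slope $\xi_e$ whose multiplicity tends to infinity, and put
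\[
y = b^1_{1,j_1}\, b^2_{2,j_2} \cdots b^k_{k,j_k} \in \cT_\xi.
\]
On a chain $(s_0, \dots, s_k)$ of type $\xi$, the function $y$ takes the value $\prod_{e=1}^k b^e(s_e^-)$. Each $b^e$ has positive weight, so a chain on which $y \neq 0$ is nondegenerate. Suppose there is no such chain. By \ref{no:ring} and the Nullstellensatz, $y^N \in I_\xi$ for some $N$.

Discard finitely many $\nu$, so that each $\beta_e$ occurs at least $N$ times in $\wa^\nu$. Let $B_e^\nu$ consist of the letters of $\wa^\nu$ of slope $\xi_e$, with $N$ copies of $\beta_e$ removed. These are blocks in the sense of \ref{no:blocks}. Let $g_e$ consist of the letters of $\wa^\nu$ of slope strictly between $\xi_e$ and $\xi_{e+1}$. This word does not depend on $\nu$. Consider the frame
\[
\wf = (g_0,\ g_1\beta_1^N,\ \dots,\ g_k\beta_k^N).
\]
It is a multiple of $y^N$, so it is negligible by Lemma \ref{lem:negligible}. In view of \eqref{eq:linearize}, we get $\langle \wf^\nu \rangle \in H_{<A(\wf^\nu)}$ for large $\nu$.

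On the other hand $\wf^\nu$ is obtained from $\wa^\nu$ by exchanging adjacent letters of equal slope. As in the proof of Proposition \ref{prop:span}, the two words have the same area $A$ and the same value modulo $H_{<A}$. Thus $\wa^\nu$ is not essential for large $\nu$, which is a contradiction.
\end{proof}

\section{Connectedness}\label{sec:connected}
In this section we combine Proposition \ref{prop:fibre} with Theorem \ref{thm:fg}, and draw consequences for the irreducible components of $X_V$.

\begin{thm}\label{thm:main}
Let $V$ be a simple, self-dual, finitely strongly generated conical vertex algebra. For all $p, p' \in X_V$ there is a nondegenerate chain from $p$ to $p'$. In particular any two points of $\PP X_V$ are joined by a chain of rational curves of total degree at most $2$.
\end{thm}

\begin{proof}
If $H$ is not finitely generated we apply Theorem \ref{thm:fg}. Otherwise $H$, being nonzero and torsion-free, is a free $\C[\hbar]$-module of positive rank. Then $H \neq \hbar H$, and Proposition \ref{prop:fibre} provides a conic. The last assertion follows from Lemma \ref{lem:curves}, as the numbers $\xi_{e+1} - \xi_e$ add up to $2$.
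\end{proof}

\begin{cor}\label{cor:equidim}
Let $V$ be as in Theorem \ref{thm:main}. Then $X_V \setminus \{0\}$ is connected (or empty). Moreover:
\begin{enumerate}
\item if $\dim X_V \leq 2$, or if $X_V \setminus \{0\}$ is Cohen--Macaulay, then $X_V$ is equidimensional;
\item if $\dim X_V \leq 1$, or if $X_V \setminus \{0\}$ is normal, then $X_V$ is irreducible.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $X_V \neq \{0\}$. The variety $\PP X_V$ is connected by the theorem, and hence so is $X_V \setminus \{0\}$. The irreducible components of $X_V$ are the cones over those of $\PP X_V$. A connected variety of dimension $0$ is a point, and a connected variety of dimension $1$ has no component of dimension $0$. This proves the statements in low dimension. A connected Cohen--Macaulay variety is equidimensional, and a connected normal variety is irreducible. This proves the others.
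\end{proof}

\begin{cor}\label{cor:uniruled}
Let $V$ be as in Theorem \ref{thm:main}, and let $Z$ be an irreducible component of $X_V$ with $\dim Z \geq 2$. Through a general point of $\PP Z$ there passes a rational curve of degree at most $2$ contained in $\PP Z$. In particular $\PP Z$ is uniruled. If $\dim Z = 2$ then $\PP Z$ is a rational curve, and
\begin{equation}\label{eq:hilbert}
\dim \C[Z]_\D \leq 2\D + 1 \qquad \text{for all $\D$}.
\end{equation}
\end{cor}

\begin{proof}
Let $p \in Z \setminus \{0\}$ lie on no other component, and choose $p' \neq 0$ with $[p'] \neq [p]$. In a nondegenerate chain from $p$ to $p'$, let $s_e$ be the first member that induces a non-constant map to $\PP X_V$. Its image is an irreducible curve through $[p]$, so it lies in $\PP Z$. If $\dim Z = 2$ this curve is all of $\PP Z$. A homogeneous element of $R_V$ is then killed by $s_e$ exactly when it vanishes on $Z$. So $s_e$ embeds $\C[Z]_\D$ in the space of polynomials of degree at most $2\D$.
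\end{proof}

\section{Examples}\label{sec:examples}
In this section we show that the degree bound is optimal and that simplicity cannot be omitted.

\begin{nolabel}\label{no:sharp}
Let $V$ be the $\beta\gamma$ system, with both generators of weight $\frac12$. Then $X_V = \C^2$, and the conic from $p$ to $p'$ is $z \mapsto p + zp'$. The curve $\PP X_V \cong \PP^1$ has degree $2$ in our normalization, and \eqref{eq:hilbert} is an equality.

For an example with integer weights, take the simple affine vertex algebra of $\mathfrak{sl}_2$ at a non-integral admissible level. Here $X_V$ is the nilpotent cone \cite{arakawa15}. So $\PP X_V$ is a plane conic, and \eqref{eq:hilbert} is an equality for all integers $\D \geq 0$.
\end{nolabel}

\begin{nolabel}
Write $V^1(\g)$ and $V_1(\g)$ for the universal and the simple affine vertex algebra of level $1$. Consider
\[
U' = V^1(\mathfrak{sl}_2) \otimes V_1(\mathfrak{sl}_3), \qquad U'' = V_1(\mathfrak{sl}_2) \otimes V^1(\mathfrak{sl}_3), \qquad U = V_1(\mathfrak{sl}_2) \otimes V_1(\mathfrak{sl}_3),
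\]
and let $V = U' \times_U U''$ be the fibre product. It is conical, and its weight one vectors are killed by $L_1$. It is finitely strongly generated, because the maximal ideal of $V^1(\g)$ is generated from a finite dimensional space by the negative modes of the currents.

The kernels of the projections of $V$ to $U'$ and $U''$ have product zero, and the quotient of $V$ by their sum is $U$. Hence $X_V = X_{U'} \cup X_{U''}$, and the two pieces meet in $X_U = \{0\}$. So $X_V$ is the union of $\C^3$ and $\C^8$, glued at the origin. For this non-simple vertex algebra both connectedness and equidimensionality fail.
\end{nolabel}

\section{Conclusions}\label{sec:conclusion}
We showed that the projectivized associated variety of a simple self-dual conical vertex algebra is rationally chain connected, by chains of degree at most $2$. The curves come from a dichotomy for a module of correlation functions. If the module is finitely generated then its fibre at $\hbar = 0$ yields a conic, and if it is not then its generators yield a broken conic.

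Two gaps separate this from the equidimensionality conjecture. The first is self-duality, which we used to construct the vector $w$. The second is that a chain may pass from one component of $X_V$ to another at a node. A conic cannot do this. So if $p$ and $p'$ do not lie on a common component, Proposition \ref{prop:fibre} shows that $H = \hbar H$, and to prove that $X_V$ is irreducible it would be enough to show that $H \neq \hbar H$ for all $p$ and $p'$. We do not know whether this holds.

\end{document}
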